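\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}[1]{\|\mathcal{L}(#1)-\mathcal{L}(Z)\|_1}

\begin{document}

\title{Growth processes without zero biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stein's method, Stein pair, growth process, Jack measure, P\'olya urn}

\begin{abstract}
Fulman and Goldstein used a zero bias coupling to bound the $L^1$ distance
between a statistic of a growth process and the normal law. We prove their
theorem, with the same hypotheses and constants, from one conditional
expectation identity and one Taylor expansion. We also obtain smaller error
terms in its applications to Jack measure and the P\'olya--Eggenberger urn.
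\end{abstract}

\maketitle

\section{Introduction}

Stein's method often starts from an \emph{$a$-Stein pair}, that is, an
exchangeable pair $(W,W')$ with $E(W'|W)=(1-a)W$ for some $a\in(0,1]$. Fulman
and Goldstein \cite{FG} considered pairs obtained by running a growth process
up to its next to last state $\tau$ and then taking the last step twice,
independently. Their main result, Theorem 3.1 of \cite{FG}, is an explicit
$L^1$ bound for the normal approximation of $W$. Its proof reweights the law of
the pair by $(W'-W)^2$, factors the reweighted law over $\tau$, and
interpolates as in \cite{GR} to construct a zero biased version of $W$. The new
last step is identified by a theorem on zero biasing of mixtures, and the
result follows from an $L^1$ inequality for zero bias couplings.

In Section \ref{general} we prove the theorem without any of these steps. For
such pairs, the linearity condition says exactly that the centered last step
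$X=W-E(W|\tau)$ satisfies $E(X|W)=aW$. Hence $aE[Wf(W)]=E[Xf(W)]$, and
expanding $f$ about $E(W|\tau)$ gives the bound term by term. The only tool is
Stein's classical estimate for the solution of his equation, which also
underlies the original proof. We prove that estimate in Section \ref{review},
so the argument uses no outside result.

The closest earlier argument is due to Fulman \cite[proof of Theorem 2.5]{F}.
He makes this expansion for character ratios under Plancherel measure, where
the last step has constant conditional variance, on the way to a Kolmogorov
bound. In the language of Chen and R\"ollin \cite{CR}, the triple
$(W,W-X,-X/a)$ is a Stein coupling, similar to their deletion coupling. What we
add is that the expansion is available for every pair considered in \cite{FG},
that a nonconstant conditional variance is absorbed by a single change of
measure, and that the constants of \cite{FG} come out exactly. The zero bias
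coupling retains its interest for other purposes, such as the Kolmogorov bounds
of \cite{CGR} and \cite{CRT}.

Sections \ref{jack} and \ref{polya}, which are not needed for the main proof,
revisit the two examples of \cite{FG}. For Jack measure we remove one of the
two terms in the bound. For the P\'olya--Eggenberger urn we obtain a smaller
bound, with no use of up and down chains.

\section{Stein's method} \label{review}

Let $Z$ be standard normal, with density $\varphi$ and distribution function
$\Phi$, and write $Nh=Eh(Z)$. The $L^1$ distance is
\[
\dist{W}=\sup_h|Eh(W)-Nh|,
\]
the supremum being over $1$-Lipschitz functions $h$. The following lemma is
classical; see \cite{S} and \cite[Chapter 2]{CGS}. The proof uses the standard
representation of the solution.

\begin{lemma} \label{stein}
If $h$ is $1$-Lipschitz, then the equation
\begin{equation} \label{steineq}
f'(w)-wf(w)=h(w)-Nh
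\end{equation}
has a solution $f$ such that $|f|\le 1$ and $f'$ is $2$-Lipschitz.
\end{lemma}

\begin{proof}
Let $p=\Phi/\varphi$ and $q=(1-\Phi)/\varphi$. Both are positive and convex,
since $p(w)=q(-w)=\int_0^\infty e^{sw-s^2/2}\,ds$. They satisfy $p'=wp+1$,
$q'=wq-1$ and $q\Phi=p(1-\Phi)$. Put
\[
I(w)=\int_{-\infty}^w h'\,\Phi,\qquad J(w)=\int_w^\infty h'\,(1-\Phi),
\qquad f=-qI-pJ.
\]
By Fubini's theorem, $h(w)-Nh=E\int_Z^w h'=I(w)-J(w)$. Differentiating,
\[
f'=-q'I-p'J=wf+I-J
\quad\text{and}\quad
f''=h'-q''I-p''J\ \text{ a.e.}
\]
The first formula is \eqref{steineq}, and shows that $f'$ is locally Lipschitz.

For $h(w)=w$ the two integrals are $I_0=\varphi+w\Phi$ and
$J_0=\varphi-w(1-\Phi)$, and $f=-1$. Hence $qI_0+pJ_0=1$ and
$q''I_0+p''J_0=1$. For general $h$ we have $|I|\le I_0$ and $|J|\le J_0$, so
$|f|\le1$ and $|f''|\le 2$.
\end{proof}

\section{General result} \label{general}

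The following is Theorem 3.1 of \cite{FG}.

\begin{theorem} \label{main}
Let $\tau$ be a random object with law $F$, let $V=V_\tau$ be a function of
$\tau$, and let $T,T'$ be independent and identically distributed given $\tau$.
Suppose that $W=V+T$ and $W'=V+T'$ have variance one and form an $a$-Stein
pair. Write $\mu_\tau=E(T|\tau)$ and $\sigma_\tau^2=\Var(T|\tau)$. Then
\[
dF^\Box(\tau)=\frac{\sigma_\tau^2}{a}\,dF(\tau)
\]
defines a probability measure, and whenever $\tau^\Box$ with law $F^\Box$ is
coupled to $\tau$,
\begin{equation} \label{bound}
\begin{split}
\dist{W}\le{}& 2E|(V_{\tau^\Box}-V)+(\mu_{\tau^\Box}-\mu_\tau)|\\
&+2E|T-\mu_\tau|+\frac{E|T-\mu_\tau|^3}{\Var(T-\mu_\tau)}.
\end{split}
\end{equation}
If, almost surely, $\mu_\tau=0$ and $\sigma_\tau^2$ is constant, then
\begin{equation} \label{bound2}
\dist{W}\le 2E|T|+\frac{E|T|^3}{\Var(T)}.
\end{equation}
\end{theorem}

\begin{proof}
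Put
\[
Y=V+\mu_\tau=E(W|\tau),\qquad X=W-Y=T-\mu_\tau,\qquad
Y^\Box=V_{\tau^\Box}+\mu_{\tau^\Box}.
\]
Since $E(W'|\tau,T)=Y$, we have $E(W'|W)=E(Y|W)=W-E(X|W)$. The linearity
condition is therefore equivalent to
\begin{equation} \label{regress}
E(X|W)=aW.
\end{equation}
As also $E(X|\tau)=0$, every Lipschitz function $f$ satisfies
\begin{equation} \label{identity}
aE[Wf(W)]=E[Xf(W)]=E[X(f(W)-f(Y))].
\end{equation}
Taking $f=1$ gives $EW=0$, and then $f(w)=w$ gives $a=EX^2=E\sigma_\tau^2$.
Thus $F^\Box$ is a probability measure and $\Var(X)=a$.

We may assume that $E|X|^3<\infty$. Let $h$ be $1$-Lipschitz and take $f$ from
Lemma \ref{stein}; it is Lipschitz because $f$ and $f''$ are bounded. By
Taylor's theorem,
\[
f(W)-f(Y)=Xf'(Y)+R\quad\text{with } |R|\le X^2,
\]
and by the definition of $F^\Box$,
\[
E[X^2f'(Y)]=E[\sigma_\tau^2f'(Y)]=aEf'(Y^\Box).
\]
So \eqref{identity} becomes $E[Wf(W)]=Ef'(Y^\Box)+E[XR]/a$, and
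\eqref{steineq} yields
\[
Eh(W)-Nh=E[f'(Y)-f'(Y^\Box)]+E[f'(W)-f'(Y)]-\frac{E[XR]}{a}.
\]
In absolute value these three terms are at most $2E|Y^\Box-Y|$, $2E|X|$ and
$E|X|^3/a$, which proves \eqref{bound}. If $\sigma_\tau^2$ is constant then
$F^\Box=F$, and the choice $\tau^\Box=\tau$ gives \eqref{bound2}.
\end{proof}

\begin{remark}
An extension to approximate Stein pairs is anticipated in
\cite[Section 2]{FG}, and the proof provides one. Drop the linearity condition,
assume that $EW=0$ and $a:=E\sigma_\tau^2>0$, and put $\rho=E(W'|W)-(1-a)W$.
Then \eqref{regress} becomes $E(X|W)=aW-\rho$. Since $|f|\le1$, the bound
\eqref{bound} holds with the additional term $E|\rho|/a$.
\end{remark}

A separate argument shows that the first term in \eqref{bound2} can be omitted.
The inequality \eqref{GT} used for this is due to Goldstein \cite[Lemma 1.1]{G}
and Tyurin \cite[Theorem 3]{T}, who prove it by reduction to three-point
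distributions. We derive it by symmetrization.

\begin{prop} \label{sharp}
In the setting of Theorem \ref{main}, if $\sigma_\tau^2$ is almost surely
constant, then
\[
\dist{W}\le \frac{E|T-\mu_\tau|^3}{\Var(T-\mu_\tau)}.
\]
\end{prop}

\begin{proof}
Keep the notation above, assume that $E|X|^3<\infty$, and let $E_\tau$ denote
expectation given $\tau$. Under $E_\tau$, the variables $X$ and
$X'=T'-\mu_\tau$ are independent and identically distributed, with mean zero
and variance $a$. For $g(x)=f(Y+x)$ it follows that
\begin{align*}
E_\tau[ag'(X)-Xg(X)]
&=E_\tau\big[(X'-X)(X'g'(X)+g(X))\big]\\
&=\tfrac12E_\tau\Big[(X'-X)\int_X^{X'}(t-X-X')\,g''(t)\,dt\Big].
\end{align*}
The second line comes from averaging over the interchange of $X$ and $X'$,
since the integral equals $X'g'(X)+g(X)-Xg'(X')-g(X')$. Now $|g''|\le2$ and
$2\int_X^{X'}|t-X-X'|\,dt=X'|X'|-X|X|$, so
\begin{equation} \label{GT}
\begin{split}
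\big|E_\tau[ag'(X)-Xg(X)]\big|
&\le\tfrac12E_\tau\big[(X'-X)(X'|X'|-X|X|)\big]\\
&=E_\tau|X|^3.
\end{split}
\end{equation}
By \eqref{steineq} and \eqref{identity}, $a(Eh(W)-Nh)=E[ag'(X)-Xg(X)]$, and the
claim follows.
\end{proof}

\section{The Jack measure} \label{jack}

Fix $\alpha>0$ and $n\ge2$. For a box $x$ of a partition $\lambda$ of $n$, let
$r(x)$ count the boxes to its right and $l(x)$ the boxes below it. The
Jack$_\alpha$ measure gives $\lambda$ the probability
\[
\frac{\alpha^n n!}
{\prod_{x\in\lambda}(\alpha r(x)+l(x)+1)(\alpha r(x)+l(x)+\alpha)}.
\]
The box in row $i$ and column $j$ has $\alpha$-content
$c_\alpha(x)=\alpha(j-1)-(i-1)$. With $\lambda$ drawn from this measure, set
\[
W_\alpha=\frac{\sum_{x\in\lambda}c_\alpha(x)}{\sqrt{\alpha\binom n2}}.
\]

\begin{theorem} \label{jackthm}
For all $\alpha>0$ and $n\ge2$,
\[
\dist{W_\alpha}\le
\sqrt{\frac2n}\,\sqrt{2+\frac{\alpha+\alpha^{-1}-3}{n-1}}.
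\]
\end{theorem}

Theorem 4.1 of \cite{FG} has $\max(\alpha,\alpha^{-1})$ in place of
$\alpha+\alpha^{-1}-3$, and a further term $2\sqrt{2/n}$.

\begin{proof}
Transposing $\lambda$ shows that $W_\alpha$ and $-W_{1/\alpha}$ have the same
law, so we may take $\alpha\ge1$. Kerov's growth process \cite{K} produces
$\lambda$ by adding one box $x$ to a Jack$_\alpha$ distributed partition $\tau$
of $n-1$. Let $T=c_\alpha(x)/\sqrt{\alpha\binom n2}$, so that $V=W_\alpha-T$ is
a function of $\tau$. We quote the following identities from
\cite[Section 3]{F}, where they are collected or derived from work of Fulman,
Kerov and Lassalle:
\begin{gather*}
EW_\alpha^2=1,\qquad E(T|\tau)=0,\qquad E(T^2|\tau)=\frac2n,\qquad
E(T|W_\alpha)=\frac2nW_\alpha,\\
ET^4=\frac{\alpha^2\binom n2+3\alpha^2\binom{n-1}2+\alpha(\alpha-1)^2(n-1)}
{\alpha^2\binom n2^2}
=\frac4{n^2}\Big(2+\frac{\alpha+\alpha^{-1}-3}{n-1}\Big).
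\end{gather*}
Thus \eqref{regress} holds with $a=2/n$, and Proposition \ref{sharp} applies.
By the Cauchy--Schwarz inequality, $E|T|^3/ET^2\le\sqrt{ET^4/ET^2}$, which is
the stated bound.
\end{proof}

\section{The P\'olya--Eggenberger urn} \label{polya}

Let $A,B,m$ be positive integers and put $s=A+B$. An urn starts with $A$ white
and $B$ black balls, and each ball drawn is put back with $m$ more of its
color. Let $S_n$ count the white balls among the first $n$ draws. We use the
classical fact \cite{JK} that the draws are distributed as independent trials
with a common random success probability $P\sim\mathrm{Beta}(A/m,B/m)$. In
particular they are exchangeable, and
\[
ES_n=\frac{nA}{s},\qquad \Var(S_n)=\frac{nAB(s+nm)}{s^2(s+m)}.
\]
Let $W_n=(ES_n-S_n)/\sqrt{\Var(S_n)}$.

\begin{theorem} \label{urnthm}
For all $n\ge0$,
\[
\dist{W_{n+1}}\le\Big(2+\frac{2mn}{s+2m}\Big)
\sqrt{\frac{(s+m)^3}{AB(s+nm+m)(n+1)}}.
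\]
\end{theorem}

Theorem 5.1 of \cite{FG} has the same square root. Its first factor is at least
$8+4mn/(s+m)$ when $n\ge(s+m)/(2m)$, and at least $10$ otherwise, so the
present bound is smaller in both ranges.

\begin{proof}
Put $c=\Var(S_{n+1})^{-1/2}$, so that the square root in the theorem is
$K=c(s+m)/s$. Apply Theorem \ref{main} to $W=W_{n+1}$ with $\tau=S_n$ and
$T=-c\xi$, where $\xi=S_{n+1}-S_n$. Then $X=c(\pi-\xi)$, where
\[
\pi=E(\xi|\tau)=\frac{A+mS_n}{s+mn}.
\]
By exchangeability, the conditional means of $\xi$ and $S_n$ given $S_{n+1}$
are $S_{n+1}/(n+1)$ and $nS_{n+1}/(n+1)$. This gives \eqref{regress} with
$a=s/((n+1)(s+mn))$. Since $E|X|=2cE[\pi(1-\pi)]\le c/2$ and $|X|\le c$, the
last two terms of \eqref{bound} total at most $2c\le2K$.

Next, $P(S_n=k)$ is proportional to $\binom nk(A/m)_k(B/m)_{n-k}$, in rising
factorials, and $\sigma_k^2$ is proportional to $(A/m+k)(B/m+n-k)$. As observed
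in \cite{FG}, it follows that $F^\Box$ is the law of $S_n$ for the urn started
from $A+m$ white and $B+m$ black balls.

To couple the urns, take independent gamma variables $G_1,\dots,G_4$ with
shapes $A/m,B/m,1,1$ and sum $G$. The ratios
\[
P=\frac{G_1}{G_1+G_2},\qquad U=\frac{G_3}{G_3+G_4},\qquad Q=\frac{G_3+G_4}{G}
\]
are independent, $U$ is uniform on $[0,1]$, and $EQ=2m/(s+2m)$. Moreover
$P^\Box=(G_1+G_3)/G=P+Q(U-P)$ has law $\mathrm{Beta}(A/m+1,B/m+1)$. Let $\tau$
and $\tau^\Box$ count how many of $n$ further independent uniform variables
fall below $P$ and $P^\Box$, respectively. Then
\[
E|\tau^\Box-\tau|=nE|P^\Box-P|=n\,EQ\;E|U-P|\le\frac{mn}{s+2m}.
\]
Finally, $V+\mu_\tau$ is affine in $\tau$, with slope of absolute value
$c(1+m/(s+mn))\le K$. So the first term of \eqref{bound} is at most
$2Kmn/(s+2m)$.
\end{proof}

\end{document}
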